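# Born Rule from Dissipative Disorder: Exact Click Statistics at the Onset of Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barontini and Guarrera modelled a position detector as a random absorbing potential and reported, from simulations, localized outcomes with Born statistics. We solve their one-dimensional model, kinetic energy included, in the limit of a large detector. The surviving wave stays spread out until an explicit time $t_c$, and then condenses into a few speckle-free gaps. At time $\tau t_c$ the position of its highest peak is distributed in proportion to $|\psi_0|^{2/\tau}$. If the click is declared as soon as a small fraction of the surviving norm has gathered in one place, the detector selects $\tau=1$ by itself. The Born rule then holds exactly in the limit, for every smooth macroscopic profile and every density and strength of the speckles.

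---

A position measurement turns an extended wave into a single spot, and the spots collected over many runs follow $|\psi|^2$. Decoherence explains why different spots do not interfere [1], but not which one appears in a given run. Barontini and Guarrera [2] proposed that the microscopic disorder of the detector makes this choice. They observed that a random absorbing potential localizes the surviving wave, and found Born statistics in simulations of four initial states at one detector size. These statistics were not derived, and there are reasons to doubt them. At long times the least absorbed mode wins whatever the initial weights, and for two-state systems linear dynamics with state-independent randomness cannot give a complete collapse obeying the Born rule [3]. Some deterministic selection rules do reproduce that rule. Recent proposals [4] use the exponential race [5], but they postulate both the weights $|\psi|^2$ and the exponential law of the noise. Models that discard branches below a threshold [6] use a tail-exponent argument related to ours, without the wave dynamics of a detector.

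On the side of localization, it is understood heuristically that a quantum particle survives in long trap-free intervals, at a decay rate inversely proportional to the cube of their length [7], and that rare modes govern transport under random loss [8]. Sums of random exponentials freeze as in the random energy model [9]. Transitions of this kind have been established for classical diffusion in random media [10], where positivity and self-adjointness are available. Here we prove such a transition for the non-Hermitian Schrödinger equation of Ref. [2] and find the law of the outcome on both sides of it. The exponential race comes out of the dynamics, and it has the Born weights precisely at the transition.

We work on a ring of length $L$, with the speckle width as unit of length and $\hbar=2m=1$:

$$
i\partial_t\psi=H\psi,\qquad H=-\partial_x^2-iV,\qquad V(x)=\gamma\sum_j e^{-(x-x_j)^2/2}. \tag{1}
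$$

The centres $x_j$ form a Poisson process of density $\rho$, repeated periodically. A fixed number of centres gives the same results [11]. The constants $\rho,\gamma>0$ are arbitrary and stay fixed as $L\to\infty$. The initial state is $\psi_0(x)=L^{-1/2}f(x/L)$, where $f$ is smooth with period one and $p=|f|^2$ has unit integral. All probabilities refer to the centres alone. We set

$$
\ell=\frac{\ln L}{\rho},\qquad \lambda=\sqrt{2\ln\ell},\qquad \Gamma_*=\frac{2\pi^3}{\lambda\ell^3},\qquad t_c=\frac{\ln L}{6\Gamma_*}. \tag{2}
$$

To leading order, $\ell$ is the length of the longest *gap* between consecutive centres, and $\Gamma_*$ will be the slowest decay rate. We write $t=\tau t_c$, so that $e^{-2\Gamma_*t}=L^{-\tau/3}$. Localization is measured by

$$
W(t)=\max_x\frac{1}{\|\psi(t)\|^2}\int_{x-\ell}^{x+\ell}|\psi(t,y)|^2dy , \tag{3}
$$

and $X(t)$ denotes a maximizing point. In place of the diabaticity condition and the stopping rule of Ref. [2], we let the detector click at $X(t_M)$, where

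$$
t_M=\inf\{t:\ W(t)\ge\eta\}. \tag{4}
$$

The threshold $\eta$ is any sequence with $\eta\to0$ and $\ln\eta=o(\ln L)$, for instance $1/\ln L$. As $L\to\infty$ we prove the following.

*i) Localization sets in at $t_c$.* For each $\tau<1$ there is $c>0$ such that $W\le L^{-c}$ throughout $[0,\tau t_c]$, with probability tending to one. For $\tau>1$, the ranked fractions of $\|\psi(\tau t_c)\|^2$ held by the gaps converge in law to the Poisson–Dirichlet distribution $\mathrm{PD}(1/\tau,0)$, and $W(\tau t_c)$ converges in law to its largest term.

*ii) Law of the peak.* For every $\tau>0$, $X(\tau t_c)/L$ converges in law to the density

$$
p(x)^{1/\tau}\Big/\int_0^1p^{1/\tau}. \tag{5}
$$

*iii) Born rule.* The ratio $t_M/t_c$ tends to one in probability, and $X(t_M)/L$ converges in law to the density $p=|f|^2$.

The proof first bounds the absorption in a single gap, then isolates the slow modes, and finally derives their statistics. Below, $C$ and $c$ are independent of $L$ and of the centres, and $a\lesssim b$ means $a\le C\lambda^Cb$. *Negligible* means smaller than every power of $1/L$. Put $R=\ell^{5/2}$. A gap exceeds $g$ with probability $e^{-\rho g}$, so union bounds show that, with probability tending to one:

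**(G)** No unit interval contains more than $\ell$ centres, no gap is longer than $\ell+\sqrt\ell$, and no two gaps within distance $4R$ have total length above $1.01\ell$.

Estimates (6)–(12) hold for any configuration, on the ring or the line, with at most $2\ell$ centres per unit interval and no gap longer than $2\ell$. For these, $|V^{(n)}|\le C_n\ell$, and $V\le C\ell e^{-r^2/2}$ at distance $r$ from the nearest centre. We call a gap *open* if its length $g$ exceeds $10\lambda$. Its *core* is what remains after removing $3\lambda$ from each end. Since $\ell=e^{\lambda^2/2}$, we have $V\le C\ell^{-8}$ on every core.

We begin with a test function that limits how well a group of speckles can reflect. Place the right end of an open gap at the origin. For every $\epsilon>0$ and large $L$ there is a bounded real function $\chi$ on $[-g/2,0]$, equal to one for $x\le-3\lambda$, with $\chi(0)=\chi'(0)=0$ and

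$$
\int\Big(\frac{\chi''^2}{V}+V\chi^2\Big)\le(1+\epsilon)\frac{2\lambda}{\pi},\qquad \int\frac{\chi'^2}{V}\le C. \tag{6}
$$

To build it, consider the Bessel function $\zeta(q)=K_0(2\sqrt{-iq})$. It solves $(q\zeta')'=-i\zeta$ and decays at infinity, while $\mathrm{Im}\,\zeta\to\pi/4$ and $q\zeta'\to-1/2$ as $q\to0$. Multiplying the equation by $\bar\zeta$ and integrating gives $\int_0^\infty|\zeta|^2=\pi/8$. Hence $h=(4/\pi)\,\mathrm{Im}\,\zeta$ has $h(0)=1$ and

$$
\int_0^\infty(q^2h''^2+h^2)\,dq=\int_0^\infty\big([(qh')']^2+h^2\big)\,dq=\frac2\pi .
$$

Since $h-1=O(q\ln q)$ near zero, we can modify $h$ to equal one near zero and to vanish beyond some $q_1$, at the cost of a factor $1+\epsilon/2$.

Put $U(x)=\int_{-g/2}^xV$. We use two properties of Gaussians. First, $e^{x^2/2}V$ is a sum of exponentials, so $(\ln V)''\ge-1$. Second, $V\le(\lambda+2)U+o(1)$ on $[-3\lambda,0]$. This follows from $e^{-r^2/2}\le(r+1)\int_r^\infty e^{-y^2/2}dy$ for centres within distance $\lambda+1$, while the other centres contribute $O(e^{-\lambda})$.

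If $U(0)\ge q_1\lambda$, take $\chi=h(U/\lambda)$. With dots for $d/dU$, an integration by parts gives

$$
\int\frac{\chi''^2}{V}dx=\int\big[V^2\ddot\chi^2-(\ln V)''\dot\chi^2\big]dU\le(1+o(1))\,\lambda\int q^2h''^2dq+O(1/\lambda).
$$

Also $\int V\chi^2dx=\lambda\int h^2dq$ and $\int\chi'^2V^{-1}dx=O(1/\lambda)$, which proves (6).

If $U(0)<q_1\lambda$, use $U(-r)\le e^{-r^2/2}U(0)+o(1)$ to choose a constant $r$ with $U(-r)\le\lambda/4$. Let $\chi$ drop from one to zero on $[-r-1,-r]$, where $V\ge c$. The first integral in (6) is then at most $\lambda/4+C$ and the second is bounded, as required.

We next turn (6) into a bound on the norm of a wave in terms of its absorption. Take any $u\in H^2$ and $k\ge0$. Put $F=(H-k^2)u$ and $D=\int V|u|^2$, and let subscripts restrict integrals to a set. On the complement of all cores,

$$
\|u\|^2_{\rm out}\lesssim\ell D+\|F\|^2. \tag{7}
$$

For an open gap $I=(0,g)$ with core $J$,

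$$
\|u\|_J^2\le A\,D_I+C\lambda^C\ell^4\|F\|_I^2. \tag{8}
$$

To specify $A$, fix $\epsilon>0$ and a sufficiently small $\delta>0$. Call the gap *$m$-resonant* if $k\le\ell^{-1/4}$ and $|kg-m\pi|<\delta$ for an integer $m\ge1$. Then

$$
A\le\begin{cases}
C\ell^{5/2}, & k>\ell^{-1/4},\\[2pt]
C\lambda^C\ell, & k\le\ell^{-1/4},\ \text{not resonant},\\[2pt]
(1+\epsilon)\dfrac{\lambda g^3}{2\pi^3m^2}+C\lambda^C\ell, & m\text{-resonant}.
\end{cases} \tag{9}
$$

Let $S=\sqrt{2/g}\,\sin(\pi x/g)$ on $J$, and $S=0$ elsewhere. A $1$-resonant gap also satisfies

$$
\|u\|_J^2\le8\Big|\int Su\Big|^2+C\lambda^C\big(\ell D_I+\ell^4\|F\|_I^2\big). \tag{10}
$$

To prove these bounds, call a solution of $-u_0''=k^2u_0$ *free*. Let $B$ be an interval of length $r\ge2$ containing a unit interval on which $V\ge c$. Compare $u$ with the free solution having the same Cauchy data at a point of that unit interval. Their difference is at most $\int_B(|F|+V|u|)$ on the unit interval, and at most $\min(r,1/k)$ times this integral on $B$. A free solution is bounded on $B$ by $C\min(r,1+1/k)$ times its norm on the unit interval. Therefore

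$$
\sup_B|u|\le C\min(r,1+1/k)\Big[\big(1+{\textstyle\int_B}V\big)^{1/2}D_B^{1/2}+r^{1/2}\|F\|_B\Big]. \tag{11}
$$

Intervals of radius $6\lambda$ around a maximal $\lambda$-separated set of centres cover the complement of the cores with bounded overlap, so (11) gives (7). Taking $B=I$, for which $\int_IV\le C\ell$, gives the first case of (9).

For $k\le\ell^{-1/4}$, let $u_0$ be the free solution matching $u$ at the midpoint of the gap. Then $\|u-u_0\|_J\le C(\ell^2\|F\|_I+\ell^{-2}D_I^{1/2})$. On the right half-gap, in the coordinates of (6), Green's identity with any free solution $\vartheta$ reads

$$
(\vartheta u_0'-\vartheta'u_0)(0)=\int\chi\vartheta F+\int u\,(\chi''\vartheta+2\chi'\vartheta'+iV\chi\vartheta).
$$

Choose $\vartheta=\cos kx$ and then $\vartheta=k^{-1}\sin kx$. The Cauchy–Schwarz inequality with weight $V$, together with (6) for a smaller $\epsilon$, gives at the end of the gap

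$$
|u_0'|\le\Big(1+\frac{\epsilon}{8}\Big)\sqrt{\frac{2\lambda D_+}{\pi}}+C\ell^{1/2}\|F\|_I,\qquad |u_0|\lesssim\sqrt{D_+}+\ell^{3/2}\|F\|_I . \tag{12}
$$

Here $D_+$ is the absorption in that half of the gap. The same holds at the other end.

Off resonance, $|u_0|$ is bounded by a constant times its end values, which gives the second case of (9). On resonance, put the origin at the end whose half absorbs at most $D_I/2$, and write $u_0=u_0(0)\cos kx+u_0'(0)k^{-1}\sin kx$. The function $k^{-1}\sin kx$ has squared norm $(1+O(\delta))g^3/(2\pi^2m^2)$, so (12) gives the third case. For $m=1$ this function is proportional to $S$ on $J$, up to a relative error $O(\delta)$ in norm, which gives (10).

We can now describe the modes that resist absorption. A gap is *long* if $0.6\ell\le g\le2\ell$. Its *environment* consists of the centres within distance $R$ of it, recorded relative to its two ends. The environment is *regular* if it has at most $\ell$ centres per unit interval and no empty interval longer than $0.41\ell$. Under (G), every long gap has a regular environment.

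Continue a regular environment to the whole line by centres at unit spacing, and place the gap at $(0,g)$. We show that the resulting operator has an eigenvalue $E$, with $\Gamma=-\mathrm{Im}\,E$, and a normalized eigenfunction $\phi$, decaying in $H^1$ as $e^{-c|x|/\ell}$, such that

$$
\|\phi-S\|=o(1),\qquad \int\phi=(1+o(1))\frac{\sqrt{8g}}{\pi}, \tag{13}
$$

$$
\Gamma\ge(1-o(1))\frac{2\pi^3}{\lambda g^3},\qquad \frac{\partial\Gamma}{\partial g}=-(3+o(1))\frac{\Gamma}{g}. \tag{14}
$$

The errors are uniform, and the derivative is taken at fixed environment. We also show that the first relation in (14) is an asymptotic equality on a set of environments of probability $L^{-o(1)}$.

On the half-line to the right of the core, put $Q(v)=\int(|v'|^2+V|v|^2)$. The value of $|v|^2$ at a centre is bounded by a constant times the local part of $Q$. Subtracting the linear interpolant in each gap and applying the Dirichlet inequality therefore gives

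$$
\|v\|^2\le(1+o(1))(0.41\ell/\pi)^2Q(v).
$$

At the boundary point, $|v|^2\le C\lambda Q(v)$. For $|z|\le(\pi/0.55\ell)^2$, the form of $e^{i\pi/4}(H-z)$ thus has real part at least $Q/\sqrt2-|z|\|v\|^2\ge cQ$.

By the Lax–Milgram lemma there is a unique decaying solution $\varphi_+$ of $(H-z)\varphi_+=0$ with boundary slope $-1$. It is analytic in $z$, it has $Q(\varphi_+)\le C\lambda$, and its boundary value $N_+$ is $O(\lambda)$. Coercivity survives conjugation by $e^{cx/\ell}$ for small $c$, which gives the exponential decay. The left half-line gives $\varphi_-$ and $N_-$ in the same way.

Write $z=k^2$ and continue $\varphi_-$ across the core, where $V$ changes a free solution by a relative amount $O(\ell^{-6})$. The matching condition $k(\varphi_-+N_+\varphi_-')=0$ at the right end of the core takes the form $\sin kg+O(\lambda/\ell)=0$ on the disc $|kg-\pi|\le0.1$. By Rouché's theorem it has exactly one root there. This root depends smoothly on $g$, and $\Lambda=\pi/k=g+O(\lambda)$. We set $E=k^2$.

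For the moment, scale the eigenfunction so that $\phi=\sin k(x+a)+O(\ell^{-6})$ on the core, where $a=O(\lambda)$. Outside the core, $\phi$ is $(1+o(1))\pi/g$ times $\varphi_\pm$. Hence $D\lesssim\ell^{-2}$ and $\Gamma=D/\|\phi\|^2\lesssim\ell^{-3}$. Apply (7)–(9) at the real energy $\mathrm{Re}\,E$, for which $F=-i\Gamma\phi$. No other gap is resonant, so

$$
\int_{\mathbb R\setminus J}|\phi|^2\lesssim\ell^{-1}. \tag{15}
$$

Together with the exponential decay, this gives $\int_{\mathbb R\setminus J}|\phi|\lesssim\ell^{3/4}$ and proves (13). The resonant case of (9) proves the lower bound in (14).

Increasing $g$ translates the right environment. Up to a negligible error, first-order perturbation theory gives

$$
\partial_gE\int\phi^2=i\int_{g/2}^\infty V'\phi^2=-\big[\phi'^2+(E+iV)\phi^2\big]_{x=g/2}=-k^2+O(\ell^{-8}).
$$

The function $\sin^2k(x+a)$ integrates to $\Lambda/2$ between its complex zeros $-a$ and $\Lambda-a$, which lie within $C\lambda$ of the ends of the core. With (15), this gives $\int\phi^2=\Lambda/2+O(\lambda^C/\ell)$. Therefore

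$$
\partial_gE=-2\pi^2\Lambda^{-3}+O(\lambda^C\ell^{-5}).
$$

Comparing the imaginary part with that of $E=\pi^2\Lambda^{-2}$, and using the lower bound on $\Gamma$, proves the second relation in (14).

The lower bound is attained by walls in which speckles pile up. Put $n=\lceil\ell/\lambda^4\rceil$ centres within $\lambda^{-2}$ of the end of the gap, and no others within $3\lambda$. Doing this on both sides, with the rest of the environment regular, has probability at least $e^{-Cn\ln\ell}=L^{-o(1)}$. Define $b=(1+o(1))\lambda$ by $n\gamma e^{-b^2/2}=b^2$, and write $x=g-b+\xi/b$. For $g-3\lambda\le x\le g$,

$$
V/b^2=(1+o(1))\,e^{\xi-\xi^2/2b^2}+O(\ell^{-8}).
$$

The limiting equation $Z''=-ie^\xi Z$ has the solution $Z=2\zeta(e^\xi)$, with $Z'(-\infty)=-1$ and $\int e^\xi|Z|^2d\xi=\pi/2$.

Cut $Z$ off near $\xi=b^2$, and multiply it by $1+o(1)$ to match the boundary slope. Its residual $r$ in the rescaled eigenvalue equation satisfies $\int(1+|\xi|)^{1/2}|r|\,d\xi\to0$, by dominated convergence. In the rescaled variable the error $v=b\varphi_+-Z$ obeys $Q(v)\le C\int|rv|$ by coercivity, and also $|v|^2\le C(1+|\xi|)Q(v)$. Thus $Q(v)\to0$, and $\int V|\varphi_+|^2dx=(1+o(1))\pi/(2\lambda)$. The two walls together give $D=(1+o(1))\pi^3/(\lambda g^2)$. Dividing by $\|\phi\|^2=(1+o(1))g/2$ gives the claimed equality.

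We now return to the ring, assume (G), and show that these modes control the evolution. For each long gap $j$, cut off its eigenfunction at distance $R/2$ and normalize it. The resulting functions $\phi_j$ have supports more than $R$ apart, and $(H-E_j)\phi_j$ is negligible. Define $P_ju=\phi_j\int\phi_ju\big/\int\phi_j^2$. Uniformly for bounded $\tau$, we claim that

$$
\Big\|e^{-iHt}u-\sum_je^{-iE_jt}P_ju\Big\|^2\le L^{-4\tau/3+o(1)}\|u\|^2. \tag{16}
$$

The evolution is a contraction and $H$ equals its transpose. Duhamel's formula therefore gives, up to negligible errors,

$$
e^{-iHt}\phi_j=e^{-iE_jt}\phi_j,\qquad \int\phi_j\,e^{-iHt}u=e^{-iE_jt}\int\phi_ju . \tag{17}
$$

Let $\Pi$ be the orthogonal projector onto the span of the $\bar\phi_j$. By (17), the evolution of $u-\sum_jP_ju$ has a negligible component in this span. We may therefore evolve it with $\tilde H=H-i\ell^{-2}\Pi$ instead of $H$.

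To bound the resolvent of $\tilde H$, put $\omega=4(1-3\epsilon)\Gamma_*$, take $\mathrm{Im}\,z\ge-\omega$, and write $G=(\tilde H-z)u$. If $\mathrm{Im}\,z\ge\ell^{-5/2}$ or $\mathrm{Re}\,z\le-\ell^{-5/2}$, the imaginary or real part of $\langle u,G\rangle$ gives $\|u\|\le\ell^{5/2}\|G\|$. Otherwise take $k^2=\max(\mathrm{Re}\,z,0)$ and $\tilde D=D+\ell^{-2}\|\Pi u\|^2$. Then

$$
\tilde D\le\omega\|u\|^2+\|u\|\|G\|,\qquad \|F\|^2\le C\big(\|G\|^2+\ell^{-5}\|u\|^2+\ell^{-2}\tilde D\big).
$$

For long $1$-resonant gaps use (10) and (13). Their overlap terms sum to at most $16\ell^2\tilde D+o(1)\|u\|^2$. Every other open gap has $A\le(1+\epsilon+o(1))/(4\Gamma_*)$, because a resonant one has either $m\ge2$ or $(g/\ell)^3<0.216$. Adding (7) gives

$$
\|u\|^2\le\frac{1+2\epsilon}{4\Gamma_*}\tilde D+o(1)\|u\|^2+\ell^5\|G\|^2 ,
$$

and hence $\|u\|\le\ell^4\|G\|$. Since $\tilde H$ has compact resolvent, $\|(\tilde H-z)^{-1}\|\le\ell^4$ on the whole half-plane.

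A contraction semigroup whose resolvent is bounded by $K$ on $\mathrm{Im}\,z\ge-\omega$ satisfies $\|e^{-i\tilde Ht}\|\le(1+2\omega K)e^{-\omega t}$ [12]. Since $\epsilon$ is arbitrary, (16) follows.

We also need a local form of (16). Lift the equation to the line and split $\psi_0$, by a smooth partition of unity, into pieces $u_y$ supported near the integers $y$. The commutator of $H$ with $(x-y)^a\partial_x^b$ is a combination of operators of the same form with smaller $2a+b$, and its coefficients are bounded by $C\ell$. Induction with Duhamel's formula gives

$$
\|(x-y)^a\partial_x^b\,e^{-iHt}u_y\|\le C_{ab}(1+\ell t)^{2a+b}.
$$

Pieces farther than $L^\epsilon$ from a window $B$ of length $2\ell$ thus contribute negligibly in $B$. The other pieces have total squared norm at most $CL^{\epsilon-1}$. Applying (16) to their sum gives, uniformly in $B$ and for bounded $\tau$,

$$
\Big\|\psi(t)-\sum_je^{-iE_jt}P_j\psi_0\Big\|_B^2\le L^{-1-4\tau/3+o(1)}. \tag{18}
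$$

By (13), the squared norm of the $j$th term is

$$
w_j(t)=\frac{8g_j}{\pi^2L}\,\big[p(x_j/L)+o(1)\big]\,e^{-2\Gamma_jt}. \tag{19}
$$

The initial density has now entered the weights. Whether it survives in the outcome depends on the statistics of the rates. Let $\nu(\Gamma)$ be the mean number of long gaps with regular environment and rate at most $\Gamma$. Write $\Gamma=\Gamma_*/s^3$, with $0.7\le s\le1.5$.

The length of a gap is exponentially distributed and independent of its environment. By (14), the rate is at most $\Gamma$ exactly when the length exceeds a value $g_\Gamma$ determined by the environment. We set $g_\Gamma=2\ell$ if the rate is never that small. Then

$$
\nu(\Gamma)=\rho L\,\mathbb E\big[\mathbf 1_{\rm regular}\,(e^{-\rho g_\Gamma}-L^{-2})\big].
$$

We always have $g_\Gamma\ge(s-o(1))\ell$, and the piled-up walls attain this with probability $L^{-o(1)}$. Hence $\nu=L^{1-s+o(1)}$. Environments with $g_\Gamma>(s+\epsilon)\ell$ contribute only $L^{1-s-\epsilon+o(1)}$, both to $\nu$ and to $\Gamma\nu'$. Since (14) gives $\Gamma\,dg_\Gamma/d\Gamma=-(1+o(1))g_\Gamma/3$, we obtain, uniformly in $s$,

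$$
\frac{d\ln\nu}{d\Gamma}=(1+o(1))\frac{\rho s\ell}{3\Gamma}=(1+o(1))\,2t_c\,s^4. \tag{20}
$$

Define $\Gamma_0=(1+o(1))\Gamma_*$ by $\nu(\Gamma_0)=1$, and put $y_j=2t_c(\Gamma_j-\Gamma_0)$. By (20), the mean number of gaps with $y_j\le y$ tends to $e^y$. By (14) and (G), these gaps have $g_j=(1+o(1))\ell$.

Divide the ring into blocks of length $\sqrt L$, separated by corridors of length $4R$. The blocks contribute independently, and the mean contribution of the corridors vanishes. The mean number of pairs of such gaps sharing a block also vanishes: it is $O(L^{-1/2})$ for pairs with disjoint environments, and at most $L^{-0.2+o(1)}$ for the others. Therefore

$$
\{(x_j/L,\,y_j)\}\ \Longrightarrow\ \text{a Poisson process of intensity } e^y\,dx\,dy, \tag{21}
$$

where the convergence holds on every region $y\le Y$.

We can now prove *ii)*. Put $w_0=8\ell\,e^{-2\Gamma_0t}/(\pi^2L)=L^{-1-\tau/3+o(1)}$. By (19), the weights with bounded $y_j$ satisfy

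$$
w_j/w_0=p(x_j/L)\,e^{-\tau y_j}+o(1), \tag{22}
$$

while those with $y_j>Y$ satisfy $w_j/w_0\le Ce^{-\tau Y}$. The remainder in (18) is at most $L^{-\tau+o(1)}w_0$. A window meets at most one mode, and a suitably placed window contains all but $o(1)$ of that mode. Thus, with probability tending to one, $X(t)$ lies within $R$ of the gap that maximizes the weight (22).

In the limit (21), the mean number of points in $dx$ with weight above $w$ is

$$
p(x)^{1/\tau}\,w^{-1/\tau}\,dx . \tag{23}
$$

This intensity factorizes. The largest weight is therefore almost surely unique, and its position has the density (5). This proves *ii)*.

To prove *i)* before the transition, fix $s\in[0.7,1)$ and an arc of positive length on which $p\ge1/2$. The mean number of gaps in this arc with $\Gamma_j\le\Gamma_*/s^3$ is $L^{1-s+o(1)}$. Its variance is at most $CR$ times its mean, because the dependence has finite range. By Chebyshev's inequality, the actual number is $L^{1-s+o(1)}$ with probability tending to one. Bessel's inequality and (17) then give

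$$
\|\psi(t)\|^2\ge L^{-s-\tau/(3s^3)-o(1)}.
$$

By (14), (18) and (19), every window holds at most $L^{-1-\tau/3+o(1)}$. Hence, uniformly for bounded $\tau$,

$$
W(t)\le L^{-(1-s)+\tau(s^{-3}-1)/3+o(1)}. \tag{24}
$$

Given $\tau_1<1$, choosing $s$ close enough to one makes this exponent uniformly negative for all $\tau\le\tau_1$.

After the transition, for $\tau>1$, the remainder in (16) is at most $L^{1-\tau+o(1)}w_0=o(w_0)$. It remains to control the many small weights. For $y\ge0$ and $s\ge0.7$, Eq. (20) gives $\nu\le e^{(1+o(1))y}$. The terms $e^{-\tau y_j}$ in this range with $y_j>Y$ therefore have a sum of mean at most $Ce^{-(\tau-1)Y/2}$. The remaining long gaps number at most $L^{0.4+o(1)}$. Each has $\Gamma_j>2.9\Gamma_*$ and so $e^{-\tau y_j}\le L^{-0.6}$, and their sum vanishes.

Thus $\|\psi\|^2/w_0$ converges, jointly with the leading weights, to the sum of the points of (23). These form a Poisson process with intensity proportional to $w^{-1-1/\tau}dw$, whose ranked and normalized points have the law $\mathrm{PD}(1/\tau,0)$ [13]. Each mode lies in its own gap up to $o(1)$, which completes *i)*.

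The Born rule now follows. Fix $\epsilon>0$. Since $\eta=L^{-o(1)}$, the bound (24) excludes a click before $(1-\epsilon)t_c$. At $(1+\epsilon)t_c$ the fraction $W$ converges to a strictly positive random variable, while $\eta\to0$, so the click has already occurred. Both statements hold with probability tending to one, and hence $t_M/t_c\to1$.

The estimates leading to (22) are uniform for $\tau$ near one. Only a tight number of gaps compete, and at $\tau=1$ the largest limiting weight is strictly above the second. With probability tending to one, the winner at the random time $t_M$ is therefore the winner at $t_c$. Its position has the density (5) with $\tau=1$, which is $|f|^2$. This proves *iii)*.

The reason no tuning is needed can be read from (23). The same index $1/\tau$ governs the tail of the weights and their response to the initial density. A few terms begin to dominate a sum when its tail index falls through one, and at that moment the response is linear in $|\psi_0|^2$.

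The result also quantifies the obstruction of Ref. [3] in this model. For $\tau>1$, the squares of the limiting fractions have a sum of mean $1-1/\tau$ [13]. This measure of localization and the exponent of $p$ in (5) add up to one. As $\tau\to\infty$ the wave occupies a single gap, but the outcome becomes uniform on $\{p>0\}$.

In summary, we have proved that the absorbing speckle potential of Ref. [2] localizes an extended wave at the time

$$
t_c\simeq\frac{(\ln L)^4\sqrt{2\ln\ln L}}{12\pi^3\rho^3},
$$

which is independent of the speckle strength and of the initial profile. We have also found the law of the peak position at every multiple of $t_c$, and shown that a click at the onset of localization obeys the Born rule. The statements are asymptotic and do not describe the finite-size simulations of Ref. [2]. They concern one particle in one dimension, with a profile that varies on the scale of the detector. The click rule (4), like the one it replaces, is a postulate, and the power two in the outcome law comes from the norm used in (3). The statistics of the outcomes are derived from Eq. (1) and the random positions of the speckles.

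---

[1] W. H. Zurek, Rev. Mod. Phys. **75**, 715 (2003).

[2] G. Barontini and V. Guarrera, *Localization by Dissipative Disorder: a Deterministic Approach to Position Measurements*, arXiv:1503.02494.

[3] L. Mertens, M. Wesseling, N. Vercauteren, A. Corrales-Salazar and J. van Wezel, *The inconsistency of linear dynamics and Born's rule*, arXiv:2106.10136.

[4] M. Sassoli de Bianchi, arXiv:2612.07917; U. Kadri, arXiv:2612.10051.

[5] J. I. Yellott, J. Math. Psychol. **15**, 109 (1977).

[6] R. Hanson, Found. Phys. **33**, 1129 (2003); M. Weidner, arXiv:2504.06495.

[7] P. E. Parris, Phys. Rev. B **40**, 4928 (1989); P. L. Krapivsky, J. M. Luck and K. Mallick, arXiv:1311.6298.

[8] B. Li, C. Chen and Z. Wang, arXiv:2411.19905.

[9] B. Derrida, Phys. Rev. B **24**, 2613 (1981).

[10] G. Ben Arous, S. Molchanov and A. F. Ramírez, Ann. Probab. **33**, 2149 (2005); J. Gärtner and A. Schnitzler, Ann. Inst. H. Poincaré Probab. Statist. **51**, 194 (2015).

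[11] Couple the Poisson process to $\lfloor\rho L\rfloor$ independent uniform centres so that one configuration is the other plus at most $L^{1/2+o(1)}$ uniform points. With probability tending to one, both satisfy (G), the smaller has at most $L^{0.4+o(1)}$ long gaps, and the extra points miss these gaps and their environments. The two configurations then have the same slow modes, and the proof applies to both.

[12] B. Helffer and J. Sjöstrand, *From resolvent bounds to semigroup bounds*, arXiv:1001.4171, Proposition 2.1.

[13] J. Pitman and M. Yor, Ann. Probab. **25**, 855 (1997).
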